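# A short proof of the $L\log\log\log L$ bound for lacunary spherical means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the endpoint theorem of Cladek and Krause for the lacunary spherical maximal operator, and we remove its factor $(\log\log\log\log L)^{1+\epsilon}$. The main device is to replace each sphere by a shell of variable thickness. No Fourier analysis is used.

## 1. Introduction

Let $d\ge2$, let $\sigma$ be normalized surface measure on $S^{d-1}$, and put
$$\mathcal A_kf(x)=\int f(x-2^k\omega)\,d\sigma(\omega),\qquad \mathcal Mf=\sup_{k\in\mathbb Z}|\mathcal A_kf|.$$

**Known results.** C. Calderón [1] and Coifman and Weiss [5] proved that $\mathcal M$ is bounded on $L^p$ for $p>1$. Weak $L^1$ bounds were proved on $L\log L$ by Christ and Stein [3], on $H^1$ by Christ [2], and on $L\log\log L$ by Seeger, Tao and Wright [6].

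The best previous result is due to Cladek and Krause [4]. They proved the inequality below for characteristic functions. For general $f$ they proved it with an additional factor of order $(\log\log\log\log(|f|/\alpha))^{1+\epsilon}$, and they deduced almost everywhere convergence in the corresponding class. I know of no other proof of their theorem. As far as I know, the weak type $(1,1)$ problem remains open, and it is not settled here.

**Theorem.** *Let $\Lambda(t)=\log\log\log(100+t)$. For all measurable $f$ on $\mathbb R^d$ and all $\alpha>0$,*
$$|\{\mathcal Mf>\alpha\}|\le C_d\int\frac{|f|}{\alpha}\,\Lambda\Big(\frac{|f|}{\alpha}\Big).$$
*If $|f|\Lambda(|f|)$ is locally integrable, then $\mathcal A_kf\to f$ almost everywhere as $k\to-\infty$.*

This contains Propositions 1.1 and 1.2 and Theorem 1.3 of [4]. (References to the contents of [4] are to the arXiv version.)

**What is new.** Besides the removal of the extra factor, the novelty is the proof. Think of $\mathcal A_kf$ as a superposition of spheres with centres $y$ and weights $f(y)$. One wants an $L^2$ bound for the contribution of certain "light" directions, which depend on $y$. Instead of deleting the other directions, we *thicken* the sphere in them, by the square of the distance to the nearest light direction. Nearby shells then have small overlap (Lemma 3), while the overlap of distant shells hardly depends on their thickness (Lemma 1).

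The proof needs no generalized boxes, rotated grids, trees of directions, iterative elimination of rectangles, or polynomial projections. It uses neither the $L^2$ boundedness of $\mathcal M$ nor the off-diagonal estimate that [4] takes from [6]. The only outside tools are the Hardy–Littlewood and Lebesgue differentiation theorems and the Whitney and Vitali covering lemmas.

**Borrowed ideas.** The division into an exceptional set, an $L^1$ part and an $L^2$ part comes from [6], as does the reduction to $\log\log$ many critical radii. Classifying directions by the mass of thin plates, using doubly exponential scales, and summing the intermediate heights in $L^1$ come from [4]. The quasi-metric in Lemma 2 is the one used by Smith [7]. The nearest-point step in Lemma 3 imitates the classical proof of the weak maximum principle for potentials.

## 2. Shells

Implicit constants depend only on $d$. Put $n=d-1$, write $x=(x',x_d)\in\mathbb R^n\times\mathbb R$, and let $B$ be the closed unit ball of $\mathbb R^n$.

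Choose a smooth $\psi:\mathbb R^n\to\mathbb R$ which equals $-\sqrt{1-|\theta|^2}$ near $0$, has bounded third derivatives, and satisfies
$$\tfrac12I\le\nabla^2\psi\le2I .$$
To obtain it, cut off the $O(|\theta|^4)$ Taylor remainder outside a small ball. Put
$$\Gamma(\theta)=(\theta,\psi(\theta)),\qquad \nu(\theta)=(-\nabla\psi(\theta),1),\qquad a(\theta)=(1-|\theta|)_+ .$$
For $R>0$ and Borel $F(y,\theta)\ge0$, define
$$T_RF(x)=\int F(x-R\Gamma(\theta),\theta)\,a(\theta)\,d\theta,\qquad\text{so that}\quad\|T_RF\|_1=\iint F(y,\theta)a(\theta)\,dy\,d\theta .$$
We regard $f(y)$ as a function of $(y,\theta)$. Finitely many rotations of a small cap cover the sphere, and $\Lambda(2t)\lesssim\Lambda(t)$. So the inequality in the Theorem follows from
$$\Big|\Big\{\sup_{R\in2^{\mathbb Z}}T_Rf>C\Big\}\Big|\lesssim\int f\Lambda(f)\tag{1}$$
for some $C=C(d)$ and all finite Borel $f\ge0$ with $\int f\Lambda(f)<\infty$.

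Fix $R$. For continuous $\rho:\mathbb R^n\to(0,\infty)$, the *shell* with centre $y$ and thickness $\rho$ is the function on $\mathbb R^d$ given by
$$S_y^\rho\big(y+R\Gamma(\theta)+se_d\big)=\frac{a(\theta)}{R^n\rho(\theta)}\,\mathbf 1_{[0,\rho(\theta)]}(s).$$
Let $v=z-y$ and $\tilde\theta=\theta-v'/R$. Then $z+R\Gamma(\tilde\theta)=y+R\Gamma(\theta)+\Phi_v(\theta)e_d$, where the vertical gap is
$$\Phi_v(\theta)=v_d+R\psi(\theta-v'/R)-R\psi(\theta).$$
Hence
$$\langle S_y^{\rho_1},S_z^{\rho_2}\rangle=R^{-n}\int a(\theta)a(\tilde\theta)w(\theta)\,d\theta,\qquad w(\theta)=\frac{\big|[0,\rho_1(\theta)]\cap\big(\Phi_v(\theta)+[0,\rho_2(\tilde\theta)]\big)\big|}{\rho_1(\theta)\rho_2(\tilde\theta)}.\tag{2}$$
We have $\nabla\Phi_v(\theta)=-\int_0^1\nabla^2\psi(\theta-sv'/R)\,v'\,ds$. This and Taylor's formula give
$$|\nabla\Phi_v|\le2|v|,\qquad|\nabla^2\Phi_v|\lesssim|v|,\qquad|\Phi_v(\theta)-v\cdot\nu(\theta)|\le|v|^2/R.\tag{3}$$

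Curvature enters through the following fact. A *$v$-line* is a line in $\mathbb R^n$ with direction $-v'$, parametrized by arclength. When $d=2$ there is only one.

**(T)** *Suppose that $v\neq0$, $|v'|\le2R$, and $|\Phi_v(\theta)|\le|v|/2$ for some $\theta\in B$. Then $|v|\le14|v'|$, and $\Phi_v$ has derivative at least $|v|/30$ along every $v$-line.*

Indeed, $|\nabla\psi|\le6$ on $3B$, so $|v_d|\le|v|/2+6|v'|$, which gives $|v|\le14|v'|$. By the formula for $\nabla\Phi_v$, the derivative is at least $|v'|/2$.

Call $\rho$ *$\ell$-admissible* if $0<\rho\le\ell$ and $\rho$ is $2\ell$-Lipschitz.

**Lemma 1 (distant shells).** *Let $|y-z|\ge240\ell$. As $\rho_1,\rho_2$ range over the $\ell$-admissible functions, $\langle S_y^{\rho_1},S_z^{\rho_2}\rangle$ varies by $O(R^{-n}\ell|y-z|^{-2})$. It vanishes if $|y-z|>28R$.*

*Proof.* We may assume that (2) is nonzero for some admissible pair. Then $|v'|\le2R$ and $|\Phi_v|\le\ell$ somewhere in $B$. So (T) applies, and $|v|\le28R$.

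Restrict everything to a $v$-line with parameter $u$. Write $\Phi=\Phi_v$ and $\beta=a(\theta)a(\tilde\theta)$. Let $s_1,s_2$ be independent and uniform on $[0,1]$, and put
$$X(u)=s_1\rho_1(\theta)-s_2\rho_2(\tilde\theta),\qquad p(u)=\mathbb P\big(X(u)\le\Phi(u)\big).$$
The variable $X(u)$ has a continuous density, bounded by $1/\rho_1(\theta)$, whose value at $\Phi(u)$ is $w(u)$. Since $X$ is $4\ell$-Lipschitz in $u$, the number $p(u+\varepsilon)$ lies between the two numbers
$$\mathbb P\big(X(u)\le\Phi(u+\varepsilon)\pm4\ell|\varepsilon|\big).$$
Thus $p$ is locally Lipschitz and $|p'-w\Phi'|\le4\ell w$ almost everywhere. Also $\int p'=1$, because $\Phi$ increases from $-\infty$ to $\infty$. As $\Phi'-4\ell\ge|v|/60$, we get $\int w\le60/|v|$.

Let $u_0$ be the zero of $\Phi$. Where $w\ne0$ we have $|\Phi|\le\ell$, so $|u-u_0|\le30\ell/|v|$. At such points $\beta=\beta(u_0)+O(\ell/|v|)$ and, by (3), $\Phi'=\Phi'(u_0)+O(\ell)$. Therefore
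$$1=\int p'=\Phi'(u_0)\int w+O(\ell/|v|),\qquad\text{and so}\qquad\int\beta w=\frac{\beta(u_0)}{\Phi'(u_0)}+O(\ell/|v|^2).$$
The main term does not depend on $\rho_1,\rho_2$. Now integrate over the $v$-lines that meet $B$. ∎

## 3. Heavy and light directions

In this section $Q$ is a cube of diameter $1/2$, the function $\varphi\ge0$ is bounded and supported in $Q$, and $R\ge1$. Put
$$N_\theta(v)=|v\cdot\nu(\theta)|+|v|^2 .$$
For small $t$, the set $\{N_\theta\le t\}$ is a plate of thickness about $t$ and width about $\sqrt t$. Since $\nu$ is $2$-Lipschitz,
$$N_\theta(v)\le N_\omega(v)+2|v||\theta-\omega|.\tag{4}$$
Define the *height* of $(y,\theta)\in Q\times B$ by
$$h_\varphi(y,\theta)=\sup_{t>0}\frac1t\int_{N_\theta(v)\le t}\varphi(y+v)\,dv .$$
It is lower semicontinuous, and **it does not depend on $R$**. Only $t\le2$ matters, since $N_\theta(z-y)\le2$ for $z\in Q$.

**Lemma 2 (heavy directions).** *For every $\lambda>0$,*
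$$\big|\{y+R\Gamma(\theta):(y,\theta)\in Q\times B,\ h_\varphi(y,\theta)>\lambda\}\big|\lesssim R^n\|\varphi\|_1/\lambda .$$

*Proof.* By (4), the function
$$q\big((y,\theta),(z,\omega)\big)=N_\theta(z-y)+|\theta-\omega|^2$$
is symmetric and satisfies the triangle inequality, both up to constant factors. Let $\mu$ be the measure $\varphi(z)\,dz\,d\omega$ on $Q\times3B$. Every point of height greater than $\lambda$ is the centre of a $q$-ball of some radius $t\le4$ whose $\mu$-measure is $\gtrsim\lambda t^{1+n/2}$. By Vitali's lemma, there is a disjoint subfamily of these balls, with radii $t_i$, whose dilates by a fixed factor cover all such points. By disjointness,
$$\sum_it_i^{1+n/2}\lesssim\|\varphi\|_1/\lambda .$$

Suppose that $q((y,\theta),(z,\omega))\le t$. With $v=z-y$ and $\eta=\omega+v'/R$, we have
$$z+R\Gamma(\omega)=y+R\Gamma(\eta)+\Phi_v(\eta)e_d .$$
Here $|\eta-\theta|\le2\sqrt t$, and $|\Phi_v(\eta)|\le5t$ by (3). So the image of a ball of radius $t$ under $(z,\omega)\mapsto z+R\Gamma(\omega)$ has measure $\lesssim R^nt^{1+n/2}$. Sum over the cover. ∎

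Given compact sets $\Theta_y\subset B$ and $0<\delta<1$, define the *thickening*
$$G=\int_{\{y:\,\Theta_y\ne\emptyset\}}\varphi(y)\,S_y^{\tau_y^2}\,dy,\qquad\tau_y(\theta)=\min\big(1,\ \delta+\operatorname{dist}(\theta,\Theta_y)\big).\tag{5}$$
Each $\tau_y$ is $1$-Lipschitz, so $\tau_y^2$ is $1$-admissible. In all uses below, $\tau_y(\theta)$ is Borel in $(y,\theta)$, by the semicontinuity of heights.

**Lemma 3 (light directions).** *The following hold uniformly in $\delta$.*

*(a) If $\Theta_y=B$ for all $y$, then*
$$\|G\|_2^2\lesssim R^{-n}\iint\frac{\varphi(y)\varphi(z)}{|y-z|}\,dy\,dz.$$

*(b) If $\Theta_y=\{\theta\in B:h_\varphi(y,\theta)\le\lambda\}$ and $\varphi\le2^{2^m}$ for an integer $m\ge1$, then*
$$\|G\|_2^2\lesssim R^{-n}\big(m\lambda+2^{-2^m}\big)\|\varphi\|_1 .$$

*Proof.* In (2) we have $w\le\rho^{-1}\mathbf 1_{\{|\Phi_v|\le\rho\}}$, where $\rho$ is the larger of the two thicknesses. Since $\Phi_{-v}(\tilde\theta)=-\Phi_v(\theta)$, symmetry in $y$ and $z$ gives
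$$\|G\|_2^2\le2R^{-n}\int_{\Theta_y\neq\emptyset}\varphi(y)\int\varphi(y+v)J_y(v)\,dv\,dy,\qquad J_y(v)=\int_B\frac{\mathbf 1\{|\Phi_v(\theta)|\le\tau_y(\theta)^2\}}{\tau_y(\theta)^2}\,d\theta .\tag{6}$$
Only $0<|v|\le1/2$ matters.

(a) Here $\tau_y=\delta$ on $B$. The bound $J_y(v)\lesssim1/|v|$ is trivial if $\delta^2\ge|v|/2$. Otherwise it follows from (T) by integrating along $v$-lines.

(b) Fix $y$ with $\Theta_y\ne\emptyset$, write $\tau=\tau_y$, and put
$$D(v,\omega)=|\Phi_v(\omega)|+|v|\tau(\omega)+|v|^2 .$$
For $\omega\in2B$, let $\omega^*$ be a nearest point of $\Theta_y$. Then $|\omega-\omega^*|\le3\tau(\omega)$, so (3) and (4) give $N_{\omega^*}(v)\le6D(v,\omega)$. As $h_\varphi(y,\omega^*)\le\lambda$, we obtain
$$\int_{D(v,\omega)\le t}\varphi(y+v)\,dv\le6\lambda t\qquad\text{for all }\omega\in2B,\ t>0.\tag{7}$$

Split $J_y=J_1+J_2$ according as $\tau(\theta)>|v|/120$ or $\tau(\theta)\le|v|/120$. Where the integrand of $J_1$ is nonzero, $D(v,\theta)\lesssim\tau(\theta)^2$. So Fubini's theorem and (7) give
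$$\int\varphi(y+v)J_1(v)\,dv\lesssim\lambda .$$

Next, $J_2(v)=\int_Z\tau^{-2}$, where
$$Z=\{\theta\in B:\ |\Phi_v(\theta)|\le\tau(\theta)^2,\ \tau(\theta)\le|v|/120\}.$$
If $Z\neq\emptyset$, then (T) applies. Let $\theta_1,\theta_2\in Z$ lie on one $v$-line, with $\tau(\theta_1)\ge\tau(\theta_2)$. Then
$$|\theta_1-\theta_2|\le60\,\tau(\theta_1)^2/|v|\le\tau(\theta_1)/2,$$
and hence $\tau(\theta_2)\ge\tau(\theta_1)/2$. So on the $v$-line through any $\theta_0\in Z$, the set $Z$ has diameter $\lesssim\tau(\theta_0)^2/|v|$, and $\tau$ is comparable to $\tau(\theta_0)$ on it. Each $v$-line meeting $Z$ therefore contributes $O(1/|v|)$ to $J_2(v)$. In particular, $J_2(v)\lesssim1/|v|$.

Now suppose that $t\le|v|\le\sqrt t$. On the same line, the points $\omega$ with $|\omega-\theta_0|\le t/|v|$ lie in $2B$ and satisfy
$$|\Phi_v(\omega)|\le|v|^2+2t,\qquad|v|\tau(\omega)\le|v|^2+t .$$
So $D(v,\omega)\le6t$ on a segment of length $2t/|v|$. Integrating over the lines that meet $Z$ gives
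$$J_2(v)\lesssim t^{-1}\big|\{\omega\in2B:D(v,\omega)\le6t\}\big| .$$
By Fubini's theorem and (7),
$$\int_{t\le|v|\le\sqrt t}\varphi(y+v)J_2(v)\,dv\lesssim\lambda .$$
Use this with $t=2^{-2^i}$ for $1\le i\le m+1$. On the remaining ball $|v|\le2^{-2^{m+1}}$, the bounds $J_2\lesssim1/|v|$ and $\varphi\le2^{2^m}$ give a contribution $O(2^{-2^m})$. Inserting these estimates in (6) proves (b). ∎

## 4. One cube

From now on, $\delta$ tends to $0$ along a fixed sequence.

**Proposition 4.** *Let $f\ge0$ be supported in a cube $Q$ of diameter $\ell/2$, with $\int f\Lambda(f)<\infty$. Let $R$ range over the dyadic numbers $R\ge\ell$. There are a set $E$ and functions $g_R,b_R\ge0$ such that $T_Rf=g_R+b_R$ outside $E$, and:*

1. *$|E|\lesssim\|f\|_1$.*
2. *$\sum_R\|b_R\|_1\lesssim\int f\Lambda(f)$.*
3. *There are sets $Y_R\subset Q$ and $\ell$-admissible functions $\rho=\rho_{R,y,\delta}$ such that $G_R^\delta=\int_{Y_R}f(y)S_y^{\rho}\,dy$ satisfies*
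$$g_R\le\liminf_{\delta\to0}G_R^\delta\ \text{ a.e.},\qquad\sup_\delta\sum_R\|G_R^\delta\|_2^2\lesssim\|f\|_1 .$$

*Proof.* Dilate so that $\ell=1$. The radii then form a geometric progression of ratio $2$ in $[1,\infty)$.

Let $m_0=m_0(d)\ge2$ be a large integer. Write $f=\sum_{m\ge m_0}f_m$, where $f_{m_0}=f\mathbf 1\{f\le2^{2^{m_0}}\}$ and $f_m=f\mathbf 1\{2^{2^{m-1}}<f\le2^{2^m}\}$ for $m>m_0$. Then $\log m\lesssim\Lambda(f)$ wherever $f_m\ne0$. Discard the $f_m$ that vanish almost everywhere. For each remaining $m$, put
$$L=2^m,\qquad U(y)=\int\frac{f_m(z)}{|y-z|}\,dz,\qquad f_{m,j}=f_m\mathbf 1\{L^j<U\le L^{j+1}\}\quad(j\in\mathbb Z).$$

For $f_{m,j}(y)>0$ and $\theta\in B$, classify the pair $(y,\theta)$ at radius $R$ as follows.

- *Small radii*, $R^n<L^{j-2}$. The pair is heavy.
- *Large radii*, $R^n>L^{j+2}$. The pair is light.
- *Critical radii*, $L^{j-2}\le R^n\le L^{j+2}$. The pair is heavy if $h_{f_{m,j}}(y,\theta)>mR^n$, light if $h_{f_{m,j}}(y,\theta)\le m^{-4}R^n$, and intermediate otherwise.

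For fixed $m$, each $j$ has $O(m)$ critical radii, and each radius is critical for at most five $j$. Put
$$g_R=T_R(f\mathbf 1_{\text{light}}),\qquad b_R=T_R(f\mathbf 1_{\text{intermediate}}).$$
Then $T_Rf=g_R+b_R$ except at the points $y+R\Gamma(\theta)$ with $(y,\theta)$ heavy at radius $R$.

*Heavy pairs.* We cover these points by sets from Lemma 2, and let $E$ be the union of those sets. A critical radius for $f_{m,j}$ contributes measure $\lesssim\|f_{m,j}\|_1/m$. So all critical radii together contribute $\lesssim\|f\|_1$.

For small radii, note that $N_\theta(v)\le4|v|$ when $|v|\le1$ and $\theta\in B$. Split the integral defining $U(y)$ into the ball $|y-z|\le2^{-L}$ and $L$ dyadic annuli. Since $f_m\le2^L$, this gives
$$U(y)\le C+8L\,h_{f_m}(y,\theta)\qquad\text{for every }\theta\in B .$$
If $R$ is small for $y$, then $U(y)>L^2R^n$. For large $m_0$ it follows that $h_{f_m}(y,\theta)>LR^n/16$. By Lemma 2, this radius contributes measure $\lesssim\|f_m\|_1/L$, for all $j$ at once. Only $O(L)$ radii occur, since $1\le R^n\le\sup U\lesssim2^L$. Summing over these radii and over $m$ proves assertion 1.

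*Intermediate pairs.* The height does not depend on $R$, so a given pair is intermediate for at most $1+5\log_2m$ radii. Hence
$$\sum_R\|b_R\|_1\lesssim\sum_m(\log m)\|f_m\|_1\lesssim\int f\Lambda(f).$$

*Light pairs.* Let $\Theta_y$ be the set of $\theta$ for which $(y,\theta)$ is light at radius $R$, and let $Y_R=\{y:\Theta_y\ne\emptyset\}$. Let $G_R^\delta=\sum_mG_{R,m}^\delta$ be the thickening (5) of $f=\sum_mf_m$. The thickness equals $\delta^2$ in the light directions. Keeping only those directions gives
$$G_R^\delta(x)\ge\delta^{-2}\int_0^{\delta^2}g_R(x-se_d)\,ds .$$
The right side tends to $g_R(x)$ almost everywhere, by Lebesgue's differentiation theorem on vertical lines.

Each $G_{R,m}^\delta$ is a sum of at most six terms. One comes from all $y$ for which $R$ is large. These satisfy $U(y)<R^n/L$, and we apply Lemma 3(a). The other terms come from the $f_{m,j}$ for which $R$ is critical, and we apply Lemma 3(b) with $\lambda=m^{-4}R^n$. Thus
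$$\sum_R\|G_{R,m}^\delta\|_2^2\lesssim\int f_mU\sum_{R^n>LU}R^{-n}+\sum_jm\big(m^{-3}+2^{-2^m}\big)\|f_{m,j}\|_1\lesssim m^{-2}\|f_m\|_1 .$$
By the Cauchy–Schwarz inequality in $m$,
$$\sum_R\|G_R^\delta\|_2^2\lesssim\sum_mm^2\sum_R\|G_{R,m}^\delta\|_2^2\lesssim\|f\|_1 .\qquad∎$$

## 5. Proof of the Theorem

We prove (1). Let $\Omega$ be the open set where the Hardy–Littlewood maximal function of $f$ exceeds $1$. Then $|\Omega|\lesssim\|f\|_1$, and $f\le1$ almost everywhere outside $\Omega$.

Subdivide the Whitney cubes of $\Omega$ a fixed number of times. This partitions $\Omega$ into cubes $Q$ such that, with $\ell_Q=2\operatorname{diam}Q$,
$$1000\,\ell_Q\le\operatorname{dist}(y,\Omega^c)\lesssim\ell_Q\qquad(y\in Q).$$
Let $Q^*\subset\Omega$ be the $240\ell_Q$-neighbourhood of $Q$. Two such neighbourhoods that meet have comparable sizes, so each meets only $O(1)$ others. Comparison with a ball centred in $\Omega^c$ gives
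$$\int_{|z-y|\le r}f(z)\,dz\lesssim r^d\qquad(y\in Q,\ r\ge\ell_Q).\tag{8}$$

If $R<\ell_Q$, then $T_R(f\mathbf 1_Q)$ vanishes outside $Q^*$. For $R\ge\ell_Q$, apply Proposition 4 to $f\mathbf 1_Q$, and mark the resulting objects with the index $Q$. Almost everywhere outside $\Omega\cup\bigcup_QE_Q$, a set of measure $\lesssim\|f\|_1$, we have
$$T_Rf\le\|a\|_1+g_R+b_R,\qquad g_R=\sum_{\ell_Q\le R}g_{R,Q},\qquad b_R=\sum_{\ell_Q\le R}b_{R,Q}.$$
We know that $\sum_R\|b_R\|_1\lesssim\int f\Lambda(f)$. By Chebyshev's inequality, it remains to show that
$$\sum_R\|(g_R-C_0)_+\|_2^2\lesssim\|f\|_1\tag{9}$$
for some $C_0=C_0(d)$.

**Comparison with shells of full thickness.** For $R\ge\ell_Q$, put
$$\overline G_{R,Q}=\int_{Y_{R,Q}}f(y)S_y^{\ell_Q}\,dy,$$
where the thickness is the constant $\ell_Q$. By (8), $\overline G_{R,Q}\lesssim(\ell_Q/R)^n$. Also $\|\overline G_{R,Q}\|_1\lesssim\int_Qf$. Hence
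$$\sum_{R\ge\ell_Q}\|\overline G_{R,Q}\|_2^2\lesssim\int_Qf.\tag{10}$$
If $\overline G_{R,Q}(x)\ne0$, then $x-R\Gamma(\theta_0)$ lies within $\ell_Q$ of $Q$ for some $\theta_0\in B$. So $x-R\Gamma(\theta)\in Q^*$ whenever $|\theta-\theta_0|\le\ell_Q/R$. It follows that
$$\sum_{\ell_Q\le R}\overline G_{R,Q}(x)\lesssim\int_{2B}\sum_Q\mathbf 1_{Q^*}(x-R\Gamma(\theta))\,d\theta\lesssim1 .$$

Let $C_0$ be this bound, and put $H_{R,Q}=G_{R,Q}^\delta-\overline G_{R,Q}$. By assertion 3 of Proposition 4, Fatou's lemma and monotone convergence, (9) follows from
$$\sum_R\Big\|\sum_{\ell_Q\le R}H_{R,Q}\Big\|_2^2\lesssim\|f\|_1,\tag{11}$$
provided this holds uniformly in $\delta$ and over finite families of cubes. To prove (11), expand the square.

**Neighbouring cubes.** The pairs $P,Q$ with $P^*\cap Q^*\ne\emptyset$ contribute at most a constant times $\sum_{R,Q}\|H_{R,Q}\|_2^2$. This is $\lesssim\|f\|_1$, by Proposition 4 and (10).

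**Distant cubes.** For the other pairs, assume by symmetry that $\ell_P\le\ell_Q$. If $y\in Q$ and $z\in P$, then $|y-z|\ge240\ell_Q$, and all the thicknesses involved are $\ell_Q$-admissible. By Lemma 1,
$$\big|\big\langle S_y^{\rho_1}-S_y^{\ell_Q},\ S_z^{\rho_2}-S_z^{\ell_P}\big\rangle\big|\lesssim\frac{\ell_Q}{R^n|y-z|^2}\,\mathbf 1\{\ell_Q\le|y-z|\le28R\}.$$
Applying (8) on dyadic annuli gives
$$\int_{\ell_Q\le|y-z|\le28R}\frac{f(z)}{|y-z|^2}\,dz\lesssim R^{d-2}\log\frac{2R}{\ell_Q}.$$
So these pairs contribute at most a constant times
$$\sum_Q\Big(\int_Qf\Big)\sum_{R\ge\ell_Q}\frac{\ell_Q}R\log\frac{2R}{\ell_Q}\lesssim\|f\|_1 .$$
This proves (11), hence (1), and hence the maximal inequality.

**Convergence.** The assertion is local, so let $f$ have compact support. For $g\in C_c(\mathbb R^d)$,
$$\limsup_{k\to-\infty}|\mathcal A_kf-f|\le\mathcal M(f-g)+|f-g| .$$
So the set where the left side exceeds $2\alpha$ has measure
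$$\lesssim\alpha^{-1}\int|f-g|\,\Lambda(|f-g|/\alpha).$$
By truncating $f$ and applying Lusin's theorem, we can choose $g$ to make this arbitrarily small. The set is therefore null for every $\alpha>0$. ∎
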